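# A trace proof of the failure of the Gorenstein Govorov–Lazard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative noetherian local ring that is not Gorenstein and has a nonfree totally reflexive module. Holm and Jørgensen proved that some Gorenstein flat $R$-module is not a direct limit of totally reflexive modules, provided $R$ is henselian and has a dualizing complex. We give a short direct proof that needs neither proviso. The decisive step is the identity $\operatorname{tr}(AB)=\operatorname{tr}(BA)$.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring, and *finite* means finitely generated. Write $\mathcal F$ for the finite free modules, $\mathcal G$ for the finite Gorenstein projective (totally reflexive) modules, and $\mathcal{GF}$ for the Gorenstein flat modules.

### Previous results

The Govorov–Lazard theorem says that $\varinjlim\mathcal F$ is the class of flat modules. The analogous equality $\varinjlim\mathcal G=\mathcal{GF}$ holds over Gorenstein rings [EJ, Theorem 10.3.8]. Beligiannis and Krause [BK] showed that it fails over certain Artin algebras. Holm and Jørgensen [HJ, Theorem A] showed that it fails whenever $R$ is henselian, has a dualizing complex, is not Gorenstein, and has $\mathcal G\ne\mathcal F$.

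Their proof has four stages.

1. In the presence of a dualizing complex, $\mathcal{GF}$ is closed under products [CFrH, Theorem 5.7].
2. If $\varinjlim\mathcal G$ is closed under products, finite modules have $\mathcal G$-preenvelopes [CB, (4.2)].
3. Preenvelopes yield an approximation of a syzygy of $k$. This uses a duality between precovers and preenvelopes, covers over henselian rings, Wakamatsu's lemma, a lemma on syzygies of $k$, and completion.
4. Such an approximation forces $R$ to be Gorenstein or $\mathcal G=\mathcal F$, by Christensen, Piepmeyer, Striuli and Takahashi [CPST].

Takahashi [T] generalized the theorem behind stage 4. Mifune and Tanigawa [MT, Lemma 2.3 and Theorem 2.4] recently generalized it further, with a much shorter proof. The shortest earlier route I know to the Holm–Jørgensen theorem uses their lemma in stage 4. That lemma takes an approximation of $k$ as input, so the work of producing one remains.

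### What is new

**Theorem 1.** *Let $R$ be any commutative noetherian local ring that is not Gorenstein and has $\mathcal G\ne\mathcal F$. Then*
$$\varinjlim\mathcal G\subsetneq\mathcal{GF}.$$
*More precisely, some product of modules in $\mathcal G$ is Gorenstein flat and lies outside $\varinjlim\mathcal G$.*

This removes two hypotheses from [HJ, Theorem A]. The proof, in Sections 3 and 4, uses none of the results in stages 1–4 and no approximation theory. We write down a Gorenstein flat product. If it lay in $\varinjlim\mathcal G$, one element of one module would be universal for all totally reflexive modules without free summands. A pullback and a trace show that this is impossible.

We do not need $\mathcal{GF}$ to be closed under all products, which appears to be open for commutative noetherian rings (see [DH]).

Section 5 also removes the henselian hypothesis from [HJ, Theorem B], and answers a question on precovers of $k$ recorded in [CFoH, §5].

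**Borrowed ideas.** Testing on a large product is as in [HJ, §3]. Reducing to depth zero by elements outside $\mathfrak m^2$, and then using $k\notin\mathcal G$, is as in [CPST]. The block differential in Section 3 is the familiar cone construction on an Eisenbud operator [E]; compare [AV]. I have not seen the trace argument used for this problem.

## 2. Standard facts

Put $(-)^*=\operatorname{Hom}_R(-,R)$. A *totally acyclic complex* here means a complex $T$ of finite free modules, with differentials $\partial\colon T_j\to T_{j-1}$, such that $T$ and $T^*$ are exact. It is *minimal* if $\partial T\subseteq\mathfrak mT$.

The class $\mathcal G$ consists of the cokernels of differentials in totally acyclic complexes. Equivalently, it consists of the finite reflexive modules $G$ with
$$\operatorname{Ext}^{>0}_R(G,R)=0=\operatorname{Ext}^{>0}_R(G^*,R).$$
It is closed under finite sums, summands, duals, and kernels of surjections between its members [C, Chapters 1 and 4].

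A module is *Gorenstein flat* if it is the cokernel of a differential in an exact complex $P$ of flat modules such that $E\otimes P$ is exact for every injective $E$. For $T$ totally acyclic and $E$ injective,
$$E\otimes T\cong\operatorname{Hom}_R(T^*,E)\quad\text{is exact.}\tag{1}$$
Hence $\mathcal G\subseteq\mathcal{GF}$. As $\mathcal{GF}$ is closed under direct limits [EL], we have $\varinjlim\mathcal G\subseteq\mathcal{GF}$. The content of Theorem 1 is the strictness.

Call a module *stable* if it lies in $\mathcal G$ and has no nonzero free summand. Thus $\mathcal G\ne\mathcal F$ means that a nonzero stable module exists. We use the following well-known description freely.

**Lemma 2.** *The following are equivalent for a module $G$.*

1. *$G$ is stable.*
2. *$G\cong\partial T_1$ for a minimal totally acyclic complex $T$.*
3. *$G$ is isomorphic to the kernel of a minimal free cover $F\to N$ with $N\in\mathcal G$.*

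*Proof.* For $1\Rightarrow2$, splice a minimal free resolution of $G$ with the dual of a minimal free resolution of $G^*$. The entries of the connecting matrix are values of linear forms on $G$, so they lie in $\mathfrak m$. For $2\Rightarrow3$, take $T_0\to T_0/\partial T_1$. For $3\Rightarrow1$, every linear form on $G$ extends to $F$, because $\operatorname{Ext}^1_R(N,R)=0$. Since $G\subseteq\mathfrak mF$, no such form is surjective. ∎

## 3. There is no universal element

A *universal pair* $(W,w)$ consists of a stable module $W$ and an element $w\in W$ such that
$$\operatorname{Hom}_R(W,G)\longrightarrow G,\qquad f\longmapsto f(w),\tag{2}$$
is surjective for every stable $G$. By Nakayama's lemma, it suffices to check surjectivity modulo $\mathfrak mG$. Also, if (2) is surjective for $G$, then it is surjective for every quotient of $G$.

**Proposition 3.** *If $R$ is not Gorenstein and $\mathcal G\neq\mathcal F$, there is no universal pair.*

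*Proof.* Suppose $(W,w)$ is universal. There is a stable module $G\neq0$, and $G\ne\mathfrak mG$, so $w\notin\mathfrak mW$. We use induction on $\operatorname{depth}R$.

**Depth zero.** Choose $0\ne s\in R$ with $\mathfrak ms=0$. By Lemma 2, a module in $\mathcal G$ is stable if and only if $s$ annihilates it. Since $Rs\cong k$ and $w\notin\mathfrak mW$, there is a homomorphism $\sigma\colon W\to Rs$ with $\sigma(w)=s$. Take a minimal free presentation
$$Q\xrightarrow{\ q\ }F\xrightarrow{\ \pi\ }W\longrightarrow0,$$
and choose $e\in F$ with $\pi(e)=w$. Put $V=\ker\pi\in\mathcal G$. As $sw=0$, we have $se\in V$.

In fact $se\in\mathfrak mV$. Otherwise the map $k\to V$, $1\mapsto se$, would split. This would give $\operatorname{Ext}_R^{>0}(k,R)=0$, making $R$ Gorenstein.

Form the pullback
$$G=\{(v,y)\in W\oplus Q:\ q(y)=\sigma(v)e\}.$$
It is the kernel of a surjection $W\oplus Q\to V$, so $G\in\mathcal G$. If $(v,y)\in G$, then $q(y)\in Rse\subseteq\mathfrak mV$, so $y\in\mathfrak mQ$ by minimality. Hence $sG=0$, and $G$ is stable.

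Since $se\in q(Q)$, the module $G$ contains an element of the form $(w,y)$. Universality therefore gives maps $a\colon W\to W$ and $b\colon W\to Q$ with
$$a(w)=w,\qquad qb(v)=\sigma(a(v))\,e\quad\text{for all }v\in W.$$
The endomorphism $qb\pi$ of $F$ is $z\mapsto\sigma(a\pi(z))\,e$, so its trace is $\sigma(a\pi(e))=s$. But $F$ and $Q$ are finite free and $\pi q=0$, so
$$s=\operatorname{tr}_F(q\circ b\pi)=\operatorname{tr}_Q(b\pi\circ q)=0.$$
This is a contradiction.

**Positive depth.** By prime avoidance, choose a nonzerodivisor $x\in\mathfrak m\setminus\mathfrak m^2$. The ring $\bar R=R/xR$ has smaller depth and is not Gorenstein. Reduction modulo $x$ preserves minimal totally acyclic complexes, so $W/xW$ is a nonzero stable $\bar R$-module.

It suffices to show that every stable $\bar R$-module is a quotient of a stable $R$-module. For then $(W/xW,\bar w)$ is universal over $\bar R$, contrary to the induction hypothesis.

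Let $\bar U$ be a minimal totally acyclic $\bar R$-complex. Lift its modules to free $R$-modules $U_j$, and its differentials to matrices $d$ with entries in $\mathfrak m$. Write $d^2=xh$. Then $dh=hd$, since $x$ is a nonzerodivisor. The entries of $h$ lie in $\mathfrak m$, since those of $d^2$ lie in $\mathfrak m^2$ and $x\notin\mathfrak m^2$. Thus
$$T_j=U_j\oplus U_{j-1},\qquad \partial(u,v)=(du+xv,\,-hu-dv)$$
defines a complex with $\partial T\subseteq \mathfrak mT$.

The map $(u,v)\mapsto\bar u$ is a surjective chain map $T\to\bar U$. It exhibits $T/xT$ as a degreewise split extension of $\bar U$ by a shift of $\bar U$. Therefore $T/xT$ and its $\bar R$-dual $T^*/xT^*$ are exact. By Nakayama's lemma applied to homology, $T$ and $T^*$ are exact. So $\partial T_1$ is a stable $R$-module that maps onto $\partial\bar U_1$. ∎

## 4. Proof of Theorem 1

**The module.** Let
$$K=(0\to R\to R^n\to\cdots\to R\to0)$$
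be the Koszul complex on generators of $\mathfrak m$, placed in degrees $0,-1,\dots,-n$. If $T$ is minimal totally acyclic, so is $K\otimes T$, which is a finite iterated extension of shifts of $T$. The projection $K\to K_0=R$ induces a surjection $K\otimes T\to T$. Hence every stable module is a quotient of one of the form $\partial(K\otimes T)_1$.

Let $(T^i,t_i)_{i\in I}$ list all pairs in which $T^i$ belongs to a fixed set of representatives for the isomorphism classes of minimal totally acyclic complexes, and $t_i\in(K\otimes T^i)_1$. Put
$$P=\prod_i(K\otimes T^i)\cong K\otimes\prod_iT^i,\qquad M=\operatorname{Coker}(P_1\to P_0).$$
Then $M$ is a product of modules in $\mathcal G$. The complex $P$ is exact. Since $R$ is noetherian, its terms are flat and $\partial P\subseteq\mathfrak mP$.

**$M$ is Gorenstein flat.** Every injective module is a direct sum of injective hulls $E=E(R/\mathfrak p)$. So it suffices to show that $E\otimes P$ is exact for such $E$.

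The complex $L=E\otimes K$ is a bounded complex of injectives with finite homology. Indeed, $\mathfrak m$ annihilates its homology. If $\mathfrak p\ne\mathfrak m$, an element of $\mathfrak m$ acts invertibly on $E$, so the homology is zero. If $\mathfrak p=\mathfrak m$, the homology is artinian and hence of finite length.

Choose a quasi-isomorphism $C\to L$ with $C$ a bounded complex of finite modules. Its cone is bounded and exact, so it remains a quasi-isomorphism after tensoring with any complex of flat modules. Since tensoring with a finite module commutes with products,
$$E\otimes P\;\cong\;L\otimes\prod_iT^i\;\xleftarrow{\ \simeq\ }\;C\otimes\prod_iT^i\;\cong\;\prod_i(C\otimes T^i)\;\xrightarrow{\ \simeq\ }\;\prod_i(L\otimes T^i).$$
Each $L\otimes T^i$ is exact by (1) and the boundedness of $L$. Thus $M\in\mathcal{GF}$.

**$M$ is not in $\varinjlim\mathcal G$.** The flat resolution $P_{\geq0}$ of $M$ gives
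$$\operatorname{Tor}^R_1(k,M)=P_1/\mathfrak mP_1.$$
Suppose $M\in\varinjlim\mathcal G$. Since Tor commutes with direct limits, the class of $t=(t_i)_i\in P_1$ comes from $\operatorname{Tor}^R_1(k,N)$ along some map $N\to M$ with $N\in\mathcal G$.

Lift this map to a chain map $f\colon F\to P_{\ge0}$, where $F$ is a minimal free resolution of $N$. Then there is $e\in F_1$ with
$$f(e)\equiv t\pmod{\mathfrak mP_1}.$$
Put $W=\partial F_1$, which is stable by Lemma 2, and $w=\partial e$.

The $i$th component of $f$ maps $W$ into $G_i=\partial(K\otimes T^i)_1$, and sends $w$ to $\partial t_i$ modulo $\mathfrak mG_i$. As all pairs $(T^i,t_i)$ occur, (2) is surjective for every module $\partial(K\otimes T)_1$. It is therefore surjective for every stable module. So $(W,w)$ is a universal pair, contradicting Proposition 3. ∎

## 5. Consequences

**Corollary 4.** *For a commutative noetherian local ring, $\varinjlim\mathcal G=\mathcal{GF}$ if and only if the ring is Gorenstein or every Gorenstein flat module is flat.*

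*Proof.* Equality holds over Gorenstein rings [EJ, Theorem 10.3.8]. Over any other local ring, equality forces $\mathcal G=\mathcal F$ by Theorem 1, and flatness of all Gorenstein flat modules also forces $\mathcal G=\mathcal F$. When $\mathcal G=\mathcal F$, the class $\varinjlim\mathcal G$ is the class of flat modules by the Govorov–Lazard theorem. ∎

A *$\mathcal G$-preenvelope* of $N$ is a map $N\to G$, with $G\in\mathcal G$, through which every map from $N$ to a module in $\mathcal G$ factors. *Precovers* are defined dually.

**Corollary 5.** *For a commutative noetherian local ring $R$, the following are equivalent.*

- (a) *$R$ is Gorenstein or $\mathcal G=\mathcal F$.*
- (b) *Every finite module has a $\mathcal G$-preenvelope.*
- (c) *The residue field $k$ has a $\mathcal G$-precover.*

For henselian rings, (a)⇔(b) is [HJ, Theorem B] and (a)⇔(c) is in [CPST]. Whether (c) implies (a) in general is the question recorded in [CFoH, §5].

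*Proof.* **(a)⇒(b),(c).** Every finite module has a $\mathcal G$-precover. If $\mathcal G=\mathcal F$, take a free cover. If $R$ is Gorenstein, take a maximal Cohen–Macaulay approximation [AB]. Since $(-)^*$ is a duality on $\mathcal G$, the natural isomorphism $\operatorname{Hom}(G,N^*)\cong\operatorname{Hom}(N,G^*)$ turns a precover of $N^*$ into a preenvelope of $N$.

For each converse, it suffices by Proposition 3 to construct a universal pair.

**(b)⇒(a).** Let $\mathbf x\in R^n$ be a vector whose entries generate $\mathfrak m$, and take a preenvelope $R^n/R\mathbf x\to N$. Write $N=F/W$, where $F\to N$ is a minimal free cover; then $W$ is stable. Lift the preenvelope to $\mu\colon R^n\to F$, and put $w=\mu(\mathbf x)\in W$.

Let $g\in G=\partial T_1$, with $T$ minimal totally acyclic. Since $g\in\mathfrak mT_0$, there is $\nu\colon R^n\to T_0$ with $\nu(\mathbf x)=g$. The induced map $R^n/R\mathbf x\to T_0/G$ factors through the preenvelope. Lift the resulting map $N\to T_0/G$ to $f\colon F\to T_0$. Then $f(W)\subseteq G$ and $(f\mu-\nu)(R^n)\subseteq G$. Evaluating at $\mathbf x$ gives $f(w)-g\in\mathfrak mG$. Thus $(W,w)$ is universal.

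**(c)⇒(a).** Write the source of a precover as $Z\oplus R^r$ with $Z$ stable, and let $\zeta\colon Z\to k$ be the restriction. Maps from a stable module to $R^r$ land in $\mathfrak mR^r$. So every map from a stable module to $k$ factors through $\zeta$.

Write $Z=\partial U_1$ with $U$ minimal totally acyclic, and lift $\zeta\partial\colon U_1\to k$ to $z\in U_1^*$. Put $W=\partial^*(U_1^*)\subseteq U_2^*$ and $w=\partial^*z$. By Lemma 2 and duality, $W$ is stable, and every stable module has the form $G=\partial^*(T_1^*)$ with $T$ minimal totally acyclic.

Any $\tau\in T_1^*$ induces a map $\partial T_1\cong T_1/\partial T_2\to k$. Factor it through $\zeta$, and lift the resulting map $\partial T_1\to Z$ to a chain map $f\colon T_{\ge1}\to U_{\ge1}$. Then $zf_1-\tau\in\mathfrak mT_1^*$. Hence $f_2^*$ maps $W$ into $G$ and sends $w$ to $\partial^*\tau$ modulo $\mathfrak mG$. Thus $(W,w)$ is universal. ∎
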